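\documentclass[preprint,11pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\nats}{{\mathbb N}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\tot}[1]{\langle #1\rangle}

\journal{}

\begin{document}
\begin{frontmatter}

\title{Abelian closures of Arnoux--Rauzy words and of binary words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The abelian closure of an infinite word $x$ consists of the infinite words all of whose factors are permutations of factors of $x$. We prove that a recurrent word lies in the abelian closure of an Arnoux--Rauzy word $x$ if and only if it has the same factors as $x$. This holds over every alphabet and for every directive sequence; previously it was known for Sturmian words, and uniqueness of the minimal subshift had been announced for the Tribonacci word. The proof follows the abelian classes and abelian returns of a sliding window. We also prove that the abelian closure of a uniformly recurrent binary word which is neither periodic nor Sturmian contains continuum many minimal subshifts, settling a case left open by Puzynina and Whiteland.
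\end{abstract}

\end{frontmatter}

\section{Introduction}

An aperiodic infinite word has at least $n+1$ factors of each length $n$, and the words attaining this bound are the \emph{Sturmian words}. They are also the aperiodic binary words that are \emph{balanced}: the numbers of $1$'s in two factors of equal length never differ by more than one (see \cite{lothaire}). Arnoux and Rauzy \cite{ArRa} introduced a generalization to $d$ letters, with $(d-1)n+1$ factors of length $n$. Its best known member is the Tribonacci word
\[ T=0102010010201010201001\ldots, \]
the fixed point of $0\mapsto01$, $1\mapsto02$, $2\mapsto0$. Arnoux--Rauzy words retain most of the combinatorics of Sturmian words, but not their balance. For some of them, the numbers of occurrences of a letter in factors of equal length differ by arbitrarily large amounts \cite{cfz}.

In this paper we ask how much of a word can be recovered from the letter counts of its factors. Two finite words are \emph{abelian equivalent} if one is obtained by reordering the letters of the other. The \emph{abelian closure} $\A(x)$ of an infinite word $x$ is the set of infinite words $y$ such that every factor of $y$ is abelian equivalent to a factor of $x$. It is a subshift containing the shift orbit closure $\Omega(x)$. Abelian closures were studied by Karhum\"aki, Puzynina and Whiteland \cite{kpw1,kpw2,pw}; see \cite[Section 9.1]{fp} for a survey. For two letters the following is known.

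\begin{theorem}\label{known} {\rm\cite{kpw1,pw}}
Let $x$ be an aperiodic uniformly recurrent binary word. If $x$ is Sturmian, then $\A(x)=\Omega(x)$. Otherwise $\A(x)$ contains infinitely many minimal subshifts.
\end{theorem}

Each half of this theorem leads to an open problem. The first is to describe the abelian closures of Arnoux--Rauzy words \cite{kpw2,fp}. For $d\geq3$ the closure is larger than $\Omega(x)$ \cite{kpw2}. Hejda, Steiner and Zamboni \cite{hsz} announced that $\Omega(T)$ is nevertheless the only minimal subshift in $\A(T)$. We prove a stronger statement for all Arnoux--Rauzy words, balanced or not.

\begin{theorem}\label{main}
Let $x$ be an Arnoux--Rauzy word over $d\geq2$ letters and let $y=y_0y_1\ldots\in\A(x)$. Then $y_i\ldots y_{i+n-1}$ is a factor of $x$ whenever $i\geq n^2/2$. In particular, the recurrent words in $\A(x)$ are exactly the words in $\Omega(x)$, and $\Omega(x)$ is the only minimal subshift in $\A(x)$.
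\end{theorem}

For two-sided words this describes the abelian closure completely (Corollary \ref{twosided}). For one-sided words, a factor foreign to $x$ can occur only near the beginning. We exhibit infinitely many words in which this happens, but we do not list all of them.

The second problem is whether ``infinitely many'' in Theorem \ref{known} can be replaced by ``uncountably many''. The arguments of \cite{pw} give this in several cases, but leave it open for words with unbounded imbalance. The answer is positive.

\begin{theorem}\label{binary}
If a uniformly recurrent binary word $x$ is neither periodic nor Sturmian, then $\A(x)$ contains $2^{\aleph_0}$ minimal subshifts.
\end{theorem}

Our proof of Theorem \ref{main} has a parallel in the work of Puzynina and Zamboni on abelian returns \cite{pz}. They slide a window of length $n$ along a word, record the sequence $\xi^{(n)}$ of abelian classes that it visits, and show that restrictions on the returns to a class force the word to be Sturmian. We use their notions to describe windows that are one letter longer than a bispecial factor. In an Arnoux--Rauzy word such a window visits only $d$ classes, and its returns of length one are restricted. Both restrictions pass to the abelian closure, and together they determine the language. Over two letters, a restriction on $\xi^{(n)}$ is just a pair of inequalities, and we obtain Theorem \ref{binary} by interpolating between their solutions.

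The paper is organized as follows. Section 2 contains definitions and background. In Section 3 we establish the two restrictions on abelian classes and abelian returns (Proposition \ref{necessity}). In Section 4 we show that they are sufficient (Proposition \ref{sufficiency}) and deduce Theorem \ref{main}. Section 5 contains the proof of Theorem \ref{binary}.

\section{Preliminaries}

\subsection{Arnoux--Rauzy words and return words}

Let $\Sigma$ be an alphabet with $d\geq2$ letters. Infinite words are indexed by $\nats=\{0,1,\ldots\}$. We write $F(y)$ for the set of factors of $y$, and $\Omega(y)$ for the set of infinite words $z$ with $F(z)\subseteq F(y)$. A word is \emph{recurrent} if each factor occurs infinitely often, and \emph{uniformly recurrent} if each factor occurs with bounded gaps. Every nonempty subshift contains a minimal one, and the words of a minimal subshift are uniformly recurrent. A factor is \emph{right} (\emph{left}) \emph{special} if it has at least two extensions by a letter to the right (left), and \emph{bispecial} if it is both.

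The \emph{Parikh vector} of a finite word $u$ is $\Psi(u)=(|u|_c)_{c\in\Sigma}$, where $|u|_c$ counts the occurrences of $c$. We put $e_c=\Psi(c)$. Vectors are compared coordinatewise, and $\tot{\delta}$ denotes the sum of the coordinates of $\delta$.

For $a\in\Sigma$, let $L_a$ be the morphism with $L_a(a)=a$ and $L_a(c)=ac$ for $c\neq a$. A \emph{directive sequence} is a sequence $a_1a_2\ldots$ in which every letter occurs infinitely often. Given one, put
\[ \mu_0=\mathrm{id},\quad \mu_k=L_{a_1}\circ\dots\circ L_{a_k},\quad B_0=\varepsilon,\quad B_{k+1}=\mu_k(a_{k+1})B_k. \]
We use the following standard facts \cite{ArRa,djp,jp}. The words $B_k$ are palindromes, and $B_ka_{k+1}$ is a prefix of $B_{k+1}$. Their limit $s$ is uniformly recurrent, and $F(s)$ is closed under reversal. The left special factors of $s$ are its prefixes, and each of them extends to the left by every letter. The bispecial factors are the words $B_k$. An \emph{Arnoux--Rauzy word} is a word with the same factors as such an $s$.

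Primes refer to the shifted directive sequence $a_2a_3\ldots$. Thus
\begin{equation}\label{shift}
s=L_{a_1}(s'),\qquad \mu_k=L_{a_1}\circ\mu'_{k-1},\qquad B_k=L_{a_1}(B'_{k-1})\,a_1\qquad(k\geq1).
\end{equation}
Until the end of Section 4, $x$ is an Arnoux--Rauzy word and $F=F(x)=F(s)$. The next three lemmas are essentially known \cite{jp,jv}; we prove them in the form in which they will be used.

\begin{lemma}\label{forbidden}
The word $bB_kc$ belongs to $F$ if and only if $a_{k+1}\in\{b,c\}$. Every finite word not in $F$ contains a factor $bB_kc$ with $b,c\neq a_{k+1}$.
\end{lemma}

\begin{proof}
Since $B_ka_{k+1}$ is a prefix of $s$, we have $bB_ka_{k+1}\in F$ for all $b$. By reversal, $a_{k+1}B_kc\in F$ for all $c$. If $c\neq a_{k+1}$, then $B_kc$ is not left special, so it has no other left extension.

A shortest factor not in $F$ of a given word has the form $bvc$ with $bv,vc\in F$. The word $bv$ extends to the right by a letter other than $c$, so $v$ is right special. Similarly it is left special. Hence $v=B_k$ for some $k$.
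\end{proof}

The second lemma says that the words $\mu_k(c)$ are the return words to $B_k$.

\begin{lemma}\label{returns}
For $c\in\Sigma$, the word $\mu_k(c)B_k$ belongs to $F$, begins with $B_kc$, ends with $cB_k$, and contains $B_k$ only as a prefix and as a suffix.
\end{lemma}

\begin{proof}
This is clear for $k=0$. For $k\geq1$ and $a=a_1$, we have $\mu_k(c)B_k=L_a(R)a$ with $R=\mu'_{k-1}(c)B'_{k-1}$. By induction $R$ is a factor of $s'$ beginning with $B'_{k-1}c$, so $L_a(R)a$ is a factor of $s$ beginning with $B_kc$. The word $\mu_k(c)$ ends with $c$. Finally, $a$ occurs in the image of a letter only at its first position. So the occurrences of $L_a(B'_{k-1})a$ in $L_a(R)a$ correspond to the occurrences of $B'_{k-1}$ in $R$.
\end{proof}

For $j\geq1$ put $w_j=\Psi(\mu_{j-1}(a_j))$. Then $\Psi(B_k)=w_1+\dots+w_k$.

\begin{lemma}\label{digits}
For every $J\subseteq\{1,\ldots,k\}$, some prefix of $B_k$ has Parikh vector $\sum_{j\in J}w_j$. Moreover, for every letter $c$,
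\begin{equation}\label{mu}
\Psi(\mu_k(c))=e_c+\sum_{j\leq k,\ a_j\neq c}w_j .
\end{equation}
In particular, $|\mu_k(c)|\leq|B_k|+1$.
\end{lemma}

\begin{proof}
We use induction on $k$. If $k\notin J$, use that $B_{k-1}$ is a prefix of $B_k$. If $k\in J$, use $B_k=\mu_{k-1}(a_k)B_{k-1}$. Formula \eqref{mu} holds because $\mu_k(c)=\mu_{k-1}(c)$ if $c=a_k$, and $\mu_k(c)=\mu_{k-1}(a_k)\mu_{k-1}(c)$ otherwise.
\end{proof}

\subsection{Abelian classes and abelian returns}

We identify an abelian class with its Parikh vector. Following \cite{pz}, to an infinite word $y$ and a length $n$ we associate the sequence
\[ \xi^{(n)}_i=\Psi(y_i\ldots y_{i+n-1}),\qquad i\in\nats . \]
Thus $y\in\A(x)$ if and only if, for every $n$, the sequence $\xi^{(n)}$ of $y$ visits only classes visited by that of $x$. One step of the window gives
\begin{equation}\label{step}
\xi^{(n)}_{i+1}-\xi^{(n)}_i=e_{y_{i+n}}-e_{y_i}.
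\end{equation}
If $i<j$ are consecutive visits of $\xi^{(n)}$ to a class $v$, then the class of $y_i\ldots y_{j-1}$ is an \emph{abelian return} to $v$. By \eqref{step}, a letter $c$ is an abelian return to $v$ exactly when $y$ has a factor $cuc$ with $\Psi(cu)=v$.

We call $y$ \emph{compatible} with the directive sequence if the following two conditions hold for every $k\geq0$.
\begin{itemize}
\item[(C1)] Every factor of $y$ of length $|B_k|+1$ is abelian equivalent to $B_kc$ for some letter $c$.
\item[(C2)] If $c\neq a_{k+1}$, then the letter $c$ is not an abelian return to the class of $B_kc$ in $y$.
\end{itemize}

\begin{example}
The Tribonacci word has directive sequence $(012)^\omega$, so $B_2=010$ and $a_3=2$. Its first windows of length $4$ are
\[ 0102,\ 1020,\ 0201,\ 2010,\ 0100,\ 1001,\ 0010,\ 0102. \]
They lie in the classes of $B_2c$ with $c=2,2,2,2,0,1,0,2$. The factor $20102$ shows that $2$ is an abelian return to the class of $B_22$. Condition (C2) excludes $00100$ and $10101$.
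\end{example}

\section{The structure of abelian classes of Arnoux--Rauzy words}

In this section we prove that compatibility is necessary for membership in $\A(x)$. For the Tribonacci word, condition (C1) goes back to Richomme, Saari and Zamboni \cite{rsz}.

\begin{lemma}\label{classes}
Let $u\in F$, $k\geq0$ and $\delta=\Psi(u)-\Psi(B_k)$.
\begin{itemize}
\item[\rm(i)] If $\tot\delta=1$, then $\delta=e_c$ for some letter $c$.
\item[\rm(ii)] If $\delta=2e_b$, then $b=a_{k+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $k$, for all directive sequences at once. For $k=0$, (i) is trivial, and (ii) holds because $s=L_{a_1}(s')$ contains no factor $bb$ with $b\neq a_1$.

Let $k\geq1$ and $a=a_1$. Every prefix of $s$ has the form $L_a(p)$ or $L_a(p)a$, where $p$ is a prefix of $s'$, which we choose as long as possible. Apply this to the prefixes ending just before and just after an occurrence of $u$. We obtain a possibly empty factor $u'$ of $s'$ such that
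\[ \Psi(u)=\Psi(L_a(u'))+\theta e_a,\qquad \theta\in\{-1,0,1\}. \]
Put $\delta'=\Psi(u')-\Psi(B'_{k-1})$. For every word $v$ we have $|L_a(v)|_a=|v|$, and $|L_a(v)|_c=|v|_c$ for $c\neq a$. By \eqref{shift}, it follows that $\delta_a=\tot{\delta'}+\theta-1$, and
\begin{equation}\label{lift}
\delta_c=\delta'_c\quad(c\neq a),\qquad \delta_a\leq\tot{\delta'}\leq\delta_a+2 .
\end{equation}
The word $u'$ contains, or is contained in, a factor of $s'$ of length $|B'_{k-1}|+1$. So the induction hypothesis (i) gives
\begin{equation}\label{sandwich}
\tot{\delta'}\geq1\ \Rightarrow\ \delta'\geq0,\qquad\quad
\tot{\delta'}\leq1\ \Rightarrow\ \delta'\leq e_c\ \text{ for some }c .
\end{equation}

\smallskip
\noindent(i) Put $t=\sum_{c\neq a}\delta_c=1-\delta_a$.

If $\tot{\delta'}\geq1$, then $\delta'\geq0$. Hence $\delta_c\geq0$ for $c\neq a$, and $t\leq\tot{\delta'}\leq\delta_a+2=3-t$. So $t\leq1$ and $\delta_a\geq0$. Thus $\delta$ is a nonnegative integer vector with sum $1$.

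If $\tot{\delta'}\leq0$, then $\delta_a\leq0$ by \eqref{lift}, so $t\geq1$. On the other hand $\delta'\leq e_c$ for some $c$. This forces $c\neq a$, and $\delta$ must agree with $e_c$ in all coordinates other than $a$. Then $t=1$ and $\delta_a=0$, so $\delta=e_c$.

\smallskip
\noindent(ii) By the induction hypothesis, it suffices to find a factor of $s'$ with Parikh vector $\Psi(B'_{k-1})+2e_b$.

If $b\neq a$, then $\delta'_b=2$. By \eqref{sandwich} we get $\tot{\delta'}\geq2$ and $\delta'\geq0$, while \eqref{lift} gives $\tot{\delta'}\leq2$. Hence $\delta'=2e_b$.

If $b=a$, then \eqref{lift} gives $\delta'=re_a$ with $r\geq2$. Let $u''$ be a factor of $u'$ of length $|B'_{k-1}|+2$. The implications \eqref{sandwich} apply to $u''$ as well, so
\[ 0\leq\Psi(u'')-\Psi(B'_{k-1})\leq re_a . \]
The middle vector has sum $2$, and therefore equals $2e_a$.
\end{proof}

\begin{proposition}\label{necessity}
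Every word in $\A(x)$ is compatible.
\end{proposition}

\begin{proof}
Let $y\in\A(x)$. Condition (C1) follows from Lemma \ref{classes}(i). If $c$ is an abelian return to the class of $B_kc$ in $y$, then $y$ has a factor with Parikh vector $\Psi(B_k)+2e_c$. So does $x$, and Lemma \ref{classes}(ii) gives $c=a_{k+1}$.
\end{proof}

\section{Proof of Theorem \ref{main}: the sufficiency}

We must exclude the words $bB_kc$ of Lemma \ref{forbidden}. For $b=c$ this is done by (C2). For $b\neq c$ the word $bB_kc$ may well be abelian equivalent to a factor of $x$. However, it forces its own neighbourhood, and the following key lemma shows that a longer window sliding through this neighbourhood leaves the $d$ permitted classes.

\begin{lemma}\label{key}
Let $a=a_{k+1}$, and let $b\neq c$ be letters different from $a$. Then $\mu_k(bc)B_k$ has a factor with Parikh vector
\[ \Psi(B_{k+1})+e_b+e_c-e_a . \]
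This factor has length $|B_{k+1}|+1$ and violates {\rm(C1)}.
\end{lemma}

\begin{proof}
For each letter $\ell$ put $S_\ell=\sum_{j\leq k,\ a_j=\ell}w_j$, and put $V=\Psi(B_k)$. By \eqref{mu}, we have $\Psi(\mu_k(\ell))=e_\ell+V-S_\ell$. In particular,
\[ \Psi(B_{k+1})=e_a+2V-S_a . \]
By Lemma \ref{returns}, the word $Z=\mu_k(bc)B_k$ begins with $\mu_k(b)B_k$, and hence with $B_k$. So by Lemma \ref{digits}, $Z$ has a prefix with Parikh vector $S_a$. Since $b\neq c$, the same lemma gives a prefix $p$ of $B_k$ with $\Psi(p)=S_b+S_c$. The prefix $\mu_k(bc)p$ of $Z$ has Parikh vector $2V+e_b+e_c$, so it is the longer of the two. The factor between their ends has Parikh vector
\[ 2V+e_b+e_c-S_a=\Psi(B_{k+1})+e_b+e_c-e_a . \]
It contains fewer letters $a$ than $B_{k+1}$.
\end{proof}

\begin{example}
For the Tribonacci word take $k=3$, so that $B_3=0102010$ and $a_4=0$. With $b=1$ and $c=2$ we get
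\[ \mu_3(12)B_3=0\,\underline{102010102010201}\,0 . \]
The underlined factor has length $15$ and contains seven $0$'s, whereas $B_4$ has length $14$ and contains eight.
\end{example}

\begin{proposition}\label{sufficiency}
Let $y$ be compatible, and put $G_k=|B_0|+\dots+|B_k|$. Then no word $bB_kc$ with $b,c\neq a_{k+1}$ occurs in $y$ at a position $i\geq G_k$.
\end{proposition}

\begin{proof}
We use induction on $k$, with $G_{-1}=0$. Let $z$ be the suffix of $y$ starting at position $G_{k-1}$. By the induction hypothesis and Lemma \ref{forbidden}, all factors of $z$ of length $|B_k|+1$ belong to $F$. Suppose that $bB_kc$ occurs in $y$ at a position $i\geq G_k$. This occurrence lies in $z$ and is preceded there by at least $|B_k|$ letters.

\smallskip
\noindent\textbf{Case 1)} $b=c$. The factor $cB_kc$ shows that $c$ is an abelian return to the class of $B_kc$. This contradicts (C2).

\smallskip
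\noindent\textbf{Case 2)} $b\neq c$. The only right special word of length $|B_k|$ in $F$ is $B_k$. By Lemma \ref{returns}, every factor of length $|B_k|$ of $\mu_k(c)B_k$, other than its prefix and its suffix, therefore has a unique right extension in $F$. Reading $z$ letter by letter, we see that our occurrence of $B_kc$ continues as $\mu_k(c)B_k$.

The same argument works to the left, since $B_k$ is also the only left special word of its length. It shows that our occurrence of $bB_k$ is the end of an occurrence of $\mu_k(b)B_k$. There is enough room in $z$ because $|\mu_k(b)|\leq|B_k|+1$.

Thus $y$ contains $\mu_k(bc)B_k$. By Lemma \ref{key}, this contradicts (C1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $y\in\A(x)$; it is compatible by Proposition \ref{necessity}. Suppose that $y_i\ldots y_{i+n-1}\notin F$. By Lemma \ref{forbidden}, this word contains some $bB_kc$ with $b,c\neq a_{k+1}$ and $|B_k|\leq n-2$. The lengths $|B_j|$ are strictly increasing, so Proposition \ref{sufficiency} gives
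\[ i<G_k\leq 1+2+\dots+(n-2)<n^2/2 . \]
If $y$ is recurrent, then each of its factors occurs arbitrarily far to the right, so $y\in\Omega(x)$. Conversely, all words in $\Omega(x)$ are recurrent and lie in $\A(x)$. The statement on minimal subshifts follows.
\end{proof}

The proof also gives a characterization in terms of abelian returns.

\begin{corollary}
A recurrent word is an Arnoux--Rauzy word with directive sequence $a_1a_2\ldots$ if and only if it satisfies {\rm(C1)} and {\rm(C2)} for every $k$.
\end{corollary}

\begin{corollary}\label{twosided}
A two-sided infinite word has all its factors abelian equivalent to factors of $x$ if and only if it has the same factors as $x$.
\end{corollary}

\begin{proof}
Given a factor of the two-sided word, apply Theorem \ref{main} to a suffix that starts far enough to the left of it. So all factors belong to $F$, and by uniform recurrence of $x$ all words of $F$ occur. The converse is trivial.
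\end{proof}

It is known that recurrence cannot be dropped in Theorem \ref{main} when $d\geq3$ \cite{kpw2}. The next proposition shows that exceptions arise at infinitely many levels $k$.

\begin{proposition}
Let $k\geq1$, and suppose that $a_k$, $a_{k+1}$ and $b$ are three distinct letters. Then $y=b\,\mu_k(a_k)\,s$ lies in $\A(x)$, and its shortest prefix not in $F$ has length $|B_k|+2$.
\end{proposition}

\begin{proof}
Put $c=a_k$. By Lemmas \ref{forbidden} and \ref{returns}, $y$ begins with $bB_kc\notin F$, while $bB_k\in F$. For $m\geq k$ the word $\mu_k(c)B_m$ is a suffix of $\mu_m(c)B_m\in F$. Hence $\mu_k(c)s\in\Omega(x)$, and only the prefixes $bp$ of $y$ need to be checked.

The word $\mu_k(c)=\mu_{k-1}(a_k)$ is a prefix of $s$ with Parikh vector $w_k$. So $bp\in F$ if $|p|\leq|\mu_k(c)|$. Otherwise $p=\mu_k(c)p'$, where $p'$ is a prefix of $B_m$ for some $m\geq k$. The word $\mu_m(b)B_m\in F$ begins with $B_m$. Since $a_k\neq b$, Lemma \ref{digits} shows that it has a prefix with Parikh vector $\Psi(\mu_m(b))-e_b-w_k$. The factor from the end of this prefix to the end of $\mu_m(b)p'$ has Parikh vector $e_b+w_k+\Psi(p')=\Psi(bp)$.
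\end{proof}

\section{Proof of Theorem \ref{binary}}

In this section $x$ is a word over $\{0,1\}$, and we identify an abelian class of length $n$ with its number of $1$'s. Let $m(n)$ and $M(n)$ be the least and the greatest value of $\xi^{(n)}$ for $x$. By \eqref{step}, this sequence moves by steps of at most one, so it visits every integer in $[m(n),M(n)]$. Hence $y\in\A(x)$ if and only if, for every $n$, the sequence $\xi^{(n)}$ of $y$ stays in this interval. This is the corridor lemma of \cite{kpw1,pw}.

Call a real-valued function $H$ on $\nats$ \emph{admissible} if
\[ m(n)\leq H(i+n)-H(i)\leq M(n)\qquad\text{for all } i\geq0,\ n\geq1 . \]
An integer-valued admissible function defines a word of $\A(x)$ by $y_i=H(i+1)-H(i)$. The word $x$ itself comes from $h(i)=|x_0\ldots x_{i-1}|_1$.

The function $M$ is subadditive and $m$ is superadditive. So the limits
\[ \alpha=\lim M(n)/n=\inf M(n)/n,\qquad \alpha'=\lim m(n)/n=\sup m(n)/n \]
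exist, and $i\mapsto\gamma i$ is admissible for every $\gamma\in[\alpha',\alpha]$.

The following property of systems of difference inequalities is familiar from discrete convex analysis \cite{murota}.

\begin{lemma}\label{convex}
If $H$ and $H'$ are admissible, $t\in\mathbb R$ and $\lambda\in[0,1]$, then $\lambda H+(1-\lambda)H'$, $\lfloor H+t\rfloor$ and $\min(H,H')$ are admissible.
\end{lemma}

\begin{proof}
The inequalities $H(i)+m(n)\leq H(i+n)\leq H(i)+M(n)$ are preserved by convex combinations and by minima. They are preserved by $H\mapsto\lfloor H+t\rfloor$ because $m(n)$ and $M(n)$ are integers.
\end{proof}

There are only $2^{\aleph_0}$ subshifts. So in each of the next three lemmas it is enough to find $2^{\aleph_0}$ words $y\in\A(x)$ whose sets $\Omega(y)$ are pairwise disjoint. The first lemma contains the case that was open. The other two treat cases already handled in \cite{pw}, and we include short proofs for completeness.

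\begin{lemma}\label{unbalanced}
If $x$ is uniformly recurrent and $M-m$ is unbounded, then $\A(x)$ contains $2^{\aleph_0}$ minimal subshifts.
\end{lemma}

\begin{proof}
For $\lambda\in[0,1]$, let $y^\lambda\in\A(x)$ be the word defined by
\[ H_\lambda(i)=\lfloor\lambda h(i)+(1-\lambda)\alpha i\rfloor . \]
At every position $i$, the value $\xi^{(n)}_i$ for $y^\lambda$ differs by less than $1$ from $\lambda\bigl(h(i+n)-h(i)\bigr)+(1-\lambda)\alpha n$. By uniform recurrence, the window in $x$ returns to each of the classes $m(n)$ and $M(n)$ with bounded gaps. So every sufficiently long factor of $y^\lambda$ covers a visit to each of them.

For $z\in\Omega(y^\lambda)$, let $\beta_z(n)$ be the difference between the greatest and the least value of $\xi^{(n)}$ for $z$. The preceding paragraph gives
\[ \bigl|\beta_z(n)-\lambda\,(M(n)-m(n))\bigr|<2\qquad\text{for all } n . \]
Since $M-m$ is unbounded, $z$ determines $\lambda$.
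\end{proof}

\begin{lemma}\label{rational}
If $\alpha$ is rational and $m(n)<\alpha n<M(n)$ for all $n\geq1$, then $\A(x)$ contains $2^{\aleph_0}$ minimal subshifts.
\end{lemma}

\begin{proof}
Write $\alpha=p/q$ in lowest terms. For $\gamma\in(0,1)$, let $r_j\in\{0,1\}$ be the parity of $\lfloor\gamma j\rfloor$. Define $H(qj)=pj-r_j$, and $H(i)=\lfloor\alpha i\rfloor$ for $q\nmid i$. Then $H(i)-\alpha i$ lies in $[-1,0]$, and in $(-1,0)$ if $q\nmid i$. So the integer $H(i+n)-H(i)$ is at distance at most $1$ from $\alpha n$, and at distance less than $1$ if $q\nmid n$. By the hypothesis, $H$ is admissible.

In the word $y$ defined by $H$, we have $\xi^{(q)}_i\neq p$ exactly when $i=qj$ and $r_j\neq r_{j+1}$. These positions have density $\gamma/q$, uniformly over long intervals. The same holds in every $z\in\Omega(y)$, so $z$ determines $\gamma$.
\end{proof}

The next proof truncates $h$ at a given height, a variant of the squeezing operation of \cite{pw}.

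\begin{lemma}\label{irrational}
Suppose that $x$ is uniformly recurrent and not Sturmian, $M-m$ is bounded, and $\alpha$ is irrational. Then $\A(x)$ contains $2^{\aleph_0}$ minimal subshifts.
\end{lemma}

\begin{proof}
Both $h(i)$ and $\alpha i$ lie in $[m(i),M(i)]$, so $f(i)=h(i)-\alpha i$ is bounded. Put $\ell=\inf f$. For a binary word $z$, put
\[ W(z)=\sup_{u\in F(z)}\bigl|\,|u|_1-\alpha|u|\,\bigr| . \]
Then $W(x)=\sup f-\ell$. If $W(x)\leq1$, then every factor of length $n$ has $\lfloor\alpha n\rfloor$ or $\lceil\alpha n\rceil$ letters $1$, and $x$ is Sturmian. Hence $\sup f>\ell+1$.

We claim that for all $i_0$ and $\epsilon>0$, the set $\{i:|f(i)-f(i_0)|<\epsilon\}$ has bounded gaps. Choose $N\geq i_0$ such that on $[0,N]$ the function $f$ comes within less than $\epsilon$ of both its supremum and its infimum. If the prefix of $x$ of length $N$ occurs at position $j$, then $f(j+i)=f(j)+f(i)$ for $0\leq i\leq N$. This forces $|f(j)|<\epsilon$. Such positions $j$ have bounded gaps, and the claim follows.

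Let $K$ be the closure of $f(\nats)$. By the claim, there are $t_0>\ell+1$ and a set $I$ with bounded gaps on which $f\geq t_0$. Now $f(i)\equiv-\alpha i\pmod 1$, and these numbers are dense modulo $1$. So finitely many translates of the compact set $K\cap[t_0,\infty)$ cover $\mathbb R/\mathbb Z$. Hence this set is uncountable, and being closed it has cardinality $2^{\aleph_0}$. All but countably many of its points $t$ are limits of values of $f$ smaller than $t$.

For such a point $t$, let $y^t\in\A(x)$ be the word defined by
\[ H_t(i)=\min\bigl(h(i),\lfloor\alpha i+t\rfloor\bigr). \]
Since $t-1>\ell$, the function $g(i)=H_t(i)-\alpha i$ takes its values in $[\ell,t]$. It equals $f(i)$ whenever $f(i)\leq t$. By the claim, for every $\epsilon>0$ each of the inequalities $g<\ell+\epsilon$ and $g>t-\epsilon$ holds on a set with bounded gaps. Therefore $W(z)=t-\ell$ for every $z\in\Omega(y^t)$, and $z$ determines $t$.
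\end{proof}

\begin{proof}[Proof of Theorem \ref{binary}]
By Lemmas \ref{unbalanced} and \ref{irrational}, we may assume that $M-m$ is bounded and $\alpha$ is rational. Suppose that $\alpha n\in\{m(n),M(n)\}$ for some $n$. Then along each residue class modulo $n$, the bounded function $h(i)-\alpha i$ is monotone with integer steps, and hence eventually constant. So $\xi^{(n)}$ is eventually constant, and \eqref{step} gives $x_{i+n}=x_i$ for large $i$. As $x$ is recurrent, it is periodic, a contradiction. Thus Lemma \ref{rational} applies.
\end{proof}

Lemma \ref{unbalanced} has no analogue over three letters: by Theorem \ref{main}, the unbalanced Arnoux--Rauzy words of \cite{cfz} have a single minimal subshift in their abelian closure. For binary words we obtain a dichotomy that needs no recurrence assumption.

\begin{corollary}
The abelian closure of any infinite binary word contains either finitely many or $2^{\aleph_0}$ minimal subshifts.
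\end{corollary}

\begin{proof}
If $\alpha'<\alpha$, then $\A(x)$ contains a Sturmian word of every irrational slope in $[\alpha',\alpha]$. So let $\alpha'=\alpha$; then the letter $1$ has frequency $\alpha$ in every word of $\A(x)$. Since $\A(y)\subseteq\A(x)$ for $y\in\A(x)$, Theorem \ref{binary} lets us assume that every minimal subshift of $\A(x)$ is periodic or Sturmian.

If $\alpha$ is irrational, the only candidate is the Sturmian subshift of slope $\alpha$. If $\alpha$ is rational, all minimal subshifts are periodic, and by Lemma \ref{rational} we may assume that $\alpha n\in\{m(n),M(n)\}$ for some $n$. For a periodic word of $\A(x)$, the sequence $\xi^{(n)}$ then has mean $\alpha n$ and stays on one side of this value, so it is constant. By \eqref{step} the word has period $n$, and there are finitely many such words.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ArRa} P. Arnoux, G. Rauzy, Repr\'esentation g\'eom\'etrique de suites de complexit\'e $2n+1$, Bull. Soc. Math. France 119 (1991) 199--215.

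\bibitem{cfz} J. Cassaigne, S. Ferenczi, L. Q. Zamboni, Imbalances in Arnoux--Rauzy sequences, Ann. Inst. Fourier 50 (2000) 1265--1276.

\bibitem{djp} X. Droubay, J. Justin, G. Pirillo, Episturmian words and some constructions of de Luca and Rauzy, Theoret. Comput. Sci. 255 (2001) 539--553.

\bibitem{fp} G. Fici, S. Puzynina, Abelian combinatorics on words: a survey, Comput. Sci. Rev. 47 (2023) 100532; arXiv:2207.09937.

\bibitem{hsz} T. Hejda, W. Steiner, L. Q. Zamboni, What is the abelianization of the Tribonacci shift?, talk at the Workshop on Automatic Sequences, Li\`ege, 2015.

\bibitem{jp} J. Justin, G. Pirillo, Episturmian words and episturmian morphisms, Theoret. Comput. Sci. 276 (2002) 281--313.

\bibitem{jv} J. Justin, L. Vuillon, Return words in Sturmian and episturmian words, RAIRO Theor. Inform. Appl. 34 (2000) 343--356.

\bibitem{kpw1} J. Karhum\"aki, S. Puzynina, M. A. Whiteland, On abelian subshifts, in: Developments in Language Theory 2018, Lecture Notes in Comput. Sci. 11088, Springer, 2018.

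\bibitem{kpw2} J. Karhum\"aki, S. Puzynina, M. A. Whiteland, On abelian closures of infinite non-binary words, arXiv preprint, 2020.

\bibitem{lothaire} M. Lothaire, Algebraic Combinatorics on Words, Cambridge University Press, 2002.

\bibitem{murota} K. Murota, Discrete Convex Analysis, SIAM, 2003.

\bibitem{pw} S. Puzynina, M. A. Whiteland, Abelian closures of infinite binary words, J. Combin. Theory Ser. A 185 (2022) 105524; arXiv:2008.08125.

\bibitem{pz} S. Puzynina, L. Q. Zamboni, Abelian returns in Sturmian words, J. Combin. Theory Ser. A 120 (2013) 390--408.

\bibitem{rsz} G. Richomme, K. Saari, L. Q. Zamboni, Balance and abelian complexity of the Tribonacci word, Adv. in Appl. Math. 45 (2010) 212--231.

\end{thebibliography}

\end{document}
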